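\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{prob}{Problem}
\newtheorem*{assum}{Assumption}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\free}[1]{\langle #1\rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\s}{\subseteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Noetherian structure algebras of arbitrary finite set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

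\begin{document}

\begin{abstract}
Let $M$ be the structure monoid of a finite set-theoretic solution $(X,r)$ of the Yang--Baxter equation and let $K$
be a field. We determine when $K[M]$ is left Noetherian, assuming neither non-degeneracy nor bijectivity.
We first show that $M$ either contains a free submonoid of rank two or has polynomial growth. The algebra $K[M]$ is
left Noetherian precisely when the second case occurs and $\Ext^1(K,W)=0$ for all non-trivial finite dimensional
simple right modules $W$. It then satisfies a polynomial identity. The property is decidable, and it can depend on
the characteristic of $K$. For left non-degenerate solutions it becomes a simple combinatorial condition. This
condition fails for a solution with four elements, so the statement of Colazzo, Jespers, Kubat and Van Antwerpen that
these algebras are always left Noetherian needs correction. Finally, a bijective solution has a left Noetherian
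structure algebra if and only if it is non-degenerate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Yang--Baxter equation comes from the work of Yang \cite{Ya} and Baxter \cite{Ba}, and its set-theoretic version was
proposed by Drinfeld \cite{Dr}. A \emph{solution} is a non-empty set $X$ together with a map
\[r\colon X\times X\to X\times X,\qquad r(x,y)=(\lambda_x(y),\rho_y(x)),\]
such that $r_1r_2r_1=r_2r_1r_2$, where $r_1=r\times\id$ and $r_2=\id\times r$. It is \emph{left non-degenerate} if all
$\lambda_x$ are bijective, \emph{right non-degenerate} if all $\rho_y$ are bijective, and \emph{non-degenerate} if both
conditions hold. Its \emph{structure monoid} is
\[M=M(X,r)=\free{X\mid xy=\lambda_x(y)\rho_y(x)\text{ for }x,y\in X},\]
and the quadratic algebra $K[M]$ is its \emph{structure algebra} over the field $K$.

For finite non-degenerate solutions $K[M]$ is a Noetherian PI-algebra. This is due to Gateva-Ivanova and Van den Bergh
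\cite{GVdB} if $r^2=\id$, and to Jespers, Kubat and Van Antwerpen \cite{JKV} if $r$ is bijective. For finite left
non-degenerate solutions, $K[M]$ is left Noetherian if the diagonal map $q(x)=\lambda_x^{-1}(x)$ is bijective
\cite[Corollary~5.4]{CJVV} or if $r^2=r$ \cite[Proposition~3.11]{Idem}. On the other hand, $r=\id$ gives the free
algebra. Colazzo, Jespers, Kubat and Van Antwerpen \cite{CJKV} raised the following question.

\begin{prob}
For which solutions $(X,r)$ is $K[M]$ left, or right, Noetherian?
\end{prob}

Such a solution has to be finite. The main theorem of \cite{CJKV} (Theorem~1 and Corollary~3.2 there) states that
$K[M]$ is left Noetherian for every finite left non-degenerate solution. That paper also gives a right Noetherian
criterion for this class, and it treats the solutions in which $\rho_y$ does not depend on $y$.

We solve the Problem for all finite solutions. It suffices to work on the left, since $M^{\mathrm{op}}$ is the structure
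monoid of the conjugate of $r$ by the flip. It turns out that the main theorem of \cite{CJKV} is not true as stated;
see Example~\ref{ex:four}. Its correct form is Theorem~\ref{thm:D} below.

Our answer involves a finite directed graph $\Gamma=\Gamma(X,r)$. The map $r$ extends to pairs of words (see
Section~\ref{sec:background}). The vertices of $\Gamma$ are the words of length $|X|!$, and there is an edge $u\to v$
when $r(u,v)=(u,v)$. We call $\Gamma$ \emph{thin} if no vertex lies on two different simple cycles, loops included.
The main result is proved in Section~\ref{sec:noeth}.

\begin{theorem}\label{thm:A}
Let $(X,r)$ be a finite solution and let $K$ be a field. Then $K[M]$ is left Noetherian if and only if the following
two conditions hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma$ is thin.
\item If $W$ is a finite dimensional simple right $K[M]$-module with $WX\ne0$, and $(w_x)_{x\in X}$ is a family in $W$ with
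\begin{equation}\label{eq:cocycle}
w_x\,y=w_{\lambda_x(y)}\,\rho_y(x)\quad\text{for all }x,y\in X,
\end{equation}
then there exists $w\in W$ such that $w_x=wx$ for all $x\in X$.
\end{enumerate}
In this case $K[M]$ is a representable PI-algebra of finite Gelfand--Kirillov dimension.
\end{theorem}

The meaning of (a) is explained in Section~\ref{sec:growth}, where we obtain a normal form for the elements of an
arbitrary structure monoid and deduce the following alternative.

\begin{theorem}\label{thm:B}
Let $(X,r)$ be a finite solution. If $\Gamma$ is thin then $M$ has polynomial growth. Otherwise $M$ contains a free
submonoid of rank two.
\end{theorem}

In Section~\ref{sec:pi} we show that, if $\Gamma$ is thin, every right strongly prime image of $K[M]$ is PI. This is
the key to Theorem~\ref{thm:A}. In Section~\ref{sec:field} we prove that the criterion is effective, and that no
condition independent of the field can replace it.

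\begin{theorem}\label{thm:C}
Let $(X,r)$ be a finite solution. Whether $K[M]$ is left Noetherian depends only on the characteristic of $K$. The set
of characteristics in which it is not left Noetherian is either the set of all characteristics or a finite set of
primes. An algorithm computes this set from $(X,r)$, and every finite set of primes occurs.
\end{theorem}

For left non-degenerate solutions, studied in Section~\ref{sec:lnd}, the field plays no role. Put
$\sigma_y(x)=\lambda_y(\rho_{\lambda_x^{-1}(y)}(x))$, and call $Z\s X$ \emph{closed} if $\sigma_z^{-1}(Z)=Z$ for all $z\in Z$.

\begin{theorem}\label{thm:D}
For a finite left non-degenerate solution $(X,r)$ and a field $K$ the following conditions are equivalent:
\begin{enumerate}
\item $K[M]$ is left Noetherian.
\item $M$ satisfies the ascending chain condition on left ideals.
\item Every non-empty closed subset of $X$ contains a periodic point of $q$.
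\end{enumerate}
There is such a solution with $|X|=4$ for which these conditions fail.
\end{theorem}

In Section~\ref{sec:bij} we prove the converse of the theorem of Jespers, Kubat and Van Antwerpen.

\begin{theorem}\label{thm:E}
For a finite bijective solution $(X,r)$ and a field $K$ the following conditions are equivalent:
\begin{enumerate}
\item $K[M]$ is left Noetherian.
\item $K[M]$ is right Noetherian.
\item $K[M]$ is a PI-algebra.
\item $M$ contains no free submonoid of rank two.
\item $(X,r)$ is non-degenerate.
\end{enumerate}
\end{theorem}

Thinness is Ufnarovskii's growth condition \cite{Uf}. For idempotent solutions the words fixed by $r$ are normal forms
(Lebed \cite{Le}), and graphs of normal words were used in the left non-degenerate idempotent case by Gateva-Ivanova
and Majid \cite{GIM24}. In general $r$ may have no fixed points, which is why $\Gamma$ is built from long words.
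The term ``frozen'' used below is borrowed from the involutive case \cite{CG}.

\section{Background and preliminary results}\label{sec:background}

\begin{assum}
Throughout, $(X,r)$ is a finite solution, $n=|X|$, $M=M(X,r)$, $K$ is a field and $R=K[M]$.
\end{assum}

We use the same notation for a word in the free monoid $X^*$ and for its images in $M$ and in quotients of $R$.
The following facts are standard; see \cite{KT} and \cite{GIM08}.

\begin{enumerate}[label=(B\arabic*),ref=B\arabic*]
\item\label{B1} Let $r_i$ apply $r$ in positions $i,i+1$. These maps define an action of the positive braid monoid
$B_k^+$ on $X^k$. All reduced expressions of a permutation give the same element of $B_k^+$. The full twist $\Delta^2$
is central in $B_k^+$ and left divisible by each generator.
\item\label{B2} Moving a word $v$ to the left across a word $u$, by $|u||v|$ applications of $r$, defines a solution
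$r(u,v)=(\lambda_u(v),\rho_v(u))$ on $X^*$. The maps $\lambda_u$ and $\rho_v$ preserve length, and
\begin{gather*}
\lambda_{uu'}=\lambda_u\lambda_{u'},\qquad \lambda_u(vv')=\lambda_u(v)\lambda_{\rho_v(u)}(v'),\\
\rho_{vv'}=\rho_{v'}\rho_v,\qquad \rho_v(uu')=\rho_{\lambda_{u'}(v)}(u)\rho_v(u').
\end{gather*}
The map $\lambda_u\colon X^*\to X^*$ depends only on the image of $u$ in $M$, and $uv=\lambda_u(v)\rho_v(u)$ in $M$.
\end{enumerate}

The algebra $R$ is graded by length. Let $R_+$ be the ideal generated by $X$; we regard $K=R/R_+$ as a module on either
side. A \emph{graded image} of $R$ is a quotient $\ov R$ by a graded ideal contained in $R_+$. Recall that $\ov R$ is left
Noetherian if this holds for graded left ideals, and that primeness can be tested on graded ideals.
We need the following ring-theoretical results.

\begin{enumerate}[label=(R\arabic*),ref=R\arabic*]
\item\label{R1} If $z\in\ov R$ is central and homogeneous of positive degree, and $\ov R/z\ov R$ is left Noetherian, then so
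is $\ov R$ \cite[Lemma~8.2]{ATV}.
\item\label{R2} If $\ov R$ is left Noetherian then it has subexponential growth \cite{SZ}. Also,
$\Tor_i^{\ov R}(K,V)$ is then finite dimensional for all $i$ and all finitely generated graded left modules $V$.
In particular $\ov R$ is finitely presented, so the kernel of $R\to\ov R$ is finitely generated as a two-sided ideal.
\item\label{R3} A non-zero ideal of a prime PI-ring contains a non-zero central element \cite[\S13.6]{MR}. Hence a prime PI
graded image $\ov R\ne K$ has a non-zero homogeneous central element of positive degree.
\item\label{R4} Let $A$ be a prime ring with extended centroid $C$, which is a field. If $b_1,\dotsc,b_k\in A$ are
$C$-linearly independent, then there exist $a_j,a_j'\in A$ with $\sum_ja_jb_1a_j'\ne0$ and $\sum_ja_jb_ia_j'=0$ for $i>1$
\cite[Theorem~2.3.3]{BMM}.
\item\label{R5} A finitely generated left Noetherian PI-algebra is representable \cite{An}.
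\end{enumerate}

The next lemma keeps track of the letters of a word when its positions are reordered.

\begin{lem}\label{lem:cube}
Let $(Y,r)$ be a solution and $w=y_1\dotsm y_k\in Y^k$. There are elements $\ell(S,i)\in Y$, for $S\s\{1,\dotsc,k\}$ and
$i\notin S$, with the following properties. For an ordering $\pi=(i_1,\dotsc,i_k)$ of $\{1,\dotsc,k\}$ let $w_\pi$ be the
word whose $p$-th letter is $\ell(\{i_1,\dotsc,i_{p-1}\},i_p)$.
\begin{enumerate}
\item $w_\pi\in B_k^+w$.
\item If $i<j$ are not in $S$ then $r(\ell(S,i),\ell(S\cup\{i\},j))=(\ell(S,j),\ell(S\cup\{j\},i))$.
\item If $r$ fixes $(y_i,y_{i+1})$ and $i+1$ directly follows $i$ in $\pi$, then $r$ fixes the corresponding pair of
letters of $w_\pi$.
\end{enumerate}
\begin{proof}
Each $\pi$ is reached from the natural ordering by swaps that replace adjacent entries $i,j$, with $i<j$, by $j,i$.
Such sequences of swaps are reduced expressions. Apply $r$ to $w$ at the same places. By \eqref{B1} the result $w_\pi$
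does not depend on the sequence. Consider the orderings in which $i$ is preceded by exactly the elements of $S$. All of
them are reached, by swaps not involving $i$, from the one that is increasing before $i$ and after $i$. So the letter of
$w_\pi$ at the place of $i$ depends only on $S$ and $i$. Call it $\ell(S,i)$. Now (1) and (2) are clear.

For (3), let $\pi'$ be $\pi$ with $i$ and $i+1$ interchanged. We may perform this swap last, so $w_{\pi'}$ arises from
$w_\pi$ by applying $r$ to the pair in question. We may also perform it first, so $w_{\pi'}=w_\pi$.
\end{proof}
\end{lem}

Repeated use of (2) shows the following. If $i_1,\dotsc,i_p,j$ are distinct and not in $S$, and $j$ is the largest of
them, then
\begin{equation}\label{eq:transport}
\ell(S,j)=\lambda_c\bigl(\ell(S\cup\{i_1,\dotsc,i_p\},j)\bigr),\quad\text{where }
c=\ell(S,i_1)\dotsm\ell(S\cup\{i_1,\dotsc,i_{p-1}\},i_p).
\end{equation}

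\section{Frozen words and the growth of the structure monoid}\label{sec:growth}

Put $d=n!$ and $Y=X^d$. By \eqref{B2}, $r$ restricts to a solution on $Y$. We view $Y^*$ as a submonoid of $X^*$.
A non-empty word $y_1\dotsm y_k$ over $Y$ is \emph{frozen} if $r$ fixes every pair $(y_i,y_{i+1})$. Thus the frozen words
are the walks in $\Gamma$.

\begin{lem}\label{lem:stable}
If $F$ is frozen and $u\in X^*$, then $\lambda_u(F)$ and $\rho_u(F)$ are frozen.
\begin{proof}
By \eqref{B2} we may assume that $F=yy'$ with $y,y'\in Y$. Write $r_2r_1(u,y,y')=(z,z',u')$, so that $\lambda_u(F)=zz'$.
Since $r_2$ fixes $(u,y,y')$, the equation $r_1r_2r_1=r_2r_1r_2$ shows that $r_1$ fixes $(z,z',u')$.
The proof for $\rho_u$ is symmetric.
\end{proof}
\end{lem}

\begin{lem}\label{lem:ramsey}
There exists $n_0$ such that every element of $M$ of length at least $n_0$ has the form $c\,uv\,c'$, with $c,c'\in M$ and
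$u\to v$ an edge of $\Gamma$.
\begin{proof}
Put $t=n^2$. Then $r$ is injective on $P=r^t(X\times X)$. Represent the given element by a word of the form
$w=\Delta^{2t}w_0$. By \eqref{B1}, $\Delta^{2t}$ is central and left divisible by each $r_i^t$. Hence every pair of adjacent
letters of every word in $B_k^+w$ belongs to $P$.

Apply Lemma~\ref{lem:cube} to $w$, over the alphabet $X$, and put $L=n+2d$. Colour each set $T$ of at most $L$ positions
by the tuple $(\ell(T\setminus\{i\},i))_{i\in T}$. By Ramsey's theorem, if $w$ is long enough, there is a set $I$ of $L$
positions such that the colour of $T\s I$ depends only on $|T|$. So for $S\cup\{i\}\s I$ we have $\ell(S,i)=x_{a,b}$,
where $a$ and $b$ count the elements of $S$ that are smaller and larger than $i$, respectively.
Lemma~\ref{lem:cube}(2) becomes
\[r(x_{a,b},x_{a'+1,b'})=(x_{a',b'},x_{a,b+1})\qquad(a\le a',\ a+b=a'+b'\le L-2),\]
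and the argument of $r$ lies in $P$. Suppose that $x_{a,b}=x_{a',b'}=x$ for such indices. Then
\[r(x,x_{a+1,b})=(x,x_{a,b+1})=r(x,x_{a'+1,b'})=(x,x_{a',b'+1}).\]
Thus $x_{a,b+1}=x_{a',b'+1}$ and, by injectivity, $x_{a+1,b}=x_{a'+1,b'}$.

Two of the $n+1$ letters $x_{a,b}$ with $a+b=n$ coincide, say $x_{a_0,b_0+e}=x_{a_0+e,b_0}$ with $1\le e\le n$.
By what we just proved, $x_{a,b+e}=x_{a+e,b}$ for all $a\ge a_0$ and $b\ge b_0$ for which these letters are defined.
As $e$ divides $d$, also $x_{a,b+d}=x_{a+d,b}$.

Let $S$ consist of the $a_0$ smallest and the $b_0$ largest elements of $I$. Among the other elements of $I$, let $U$ be
the first $d$ and $V$ the next $d$. In an ordering that begins with $S,U,V$, with $U$ and $V$ increasing, the sets $U$ and
$V$ carry the words
\[u=x_{a_0,b_0}\dotsm x_{a_0+d-1,b_0}\quad\text{and}\quad v=x_{a_0+d,b_0}\dotsm x_{a_0+2d-1,b_0}.\]
Passing to the ordering $S,V,U$ applies $r$ to $(u,v)$. Now $V$ carries $u$, and $U$ carries
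$x_{a_0,b_0+d}\dotsm x_{a_0+d-1,b_0+d}=v$. Hence $r(u,v)=(u,v)$.
\end{proof}
\end{lem}

\begin{thm}\label{thm:normal}
Every $m\in M$ can be written as $m=F_1\dotsm F_tb$, where $0\le t\le|Y|$, the words $F_i$ are frozen, and $|b|<n_0$.
\begin{proof}
Lengths of frozen words are counted over $Y$. By \eqref{B2} and Lemma~\ref{lem:stable}, a frozen factor can be moved to
the left or right across any other factor, and all frozen factors involved stay frozen. So if some word representing $m$
contains disjoint frozen factors of lengths $k_1,\dotsc,k_t$, in any order, then
\begin{equation}\label{eq:fact}
m=F_1\dotsm F_tb\quad\text{with $F_i$ frozen of length $k_i$.}
\end{equation}
Choose a factorization \eqref{eq:fact} with all $k_i\ge2$ and with $(k_1,\dotsc,k_t,0,0,\dotsc)$ lexicographically largest.
Then $|b|<n_0$ by Lemma~\ref{lem:ramsey}.

Suppose $t>|Y|$. Apply Lemma~\ref{lem:cube} to $F_1\dotsm F_t$, over the alphabet $Y$. Let $f_i$ be the first position of
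$F_i$ and let $S=\{f_1,\dotsc,f_t\}$. There are $i<j$ with $\ell(S,f_i+1)=\ell(S,f_j+1)$. By \eqref{eq:transport},
\[\ell(S',f_i+1)=\ell(S',f_j+1),\quad\text{where }S'=\{f_i,\dotsc,f_t\}.\]
Order the positions as follows: first $f_{i+1},\dotsc,f_t$, then the positions of $F_i$, then $f_j+1$, then the positions
of $F_1,\dotsc,F_{i-1}$, and then the rest, each group in increasing order. The resulting word is
\[c\;y_1\dotsm y_k\;z\;F_1'\dotsm F_{i-1}'\;c',\]
with $k=k_i$ and $z\in Y$. By Lemma~\ref{lem:cube}(3), the words $y_1\dotsm y_k$ and $F_1',\dotsc,F_{i-1}'$ are frozen.
The latter have lengths $k_1,\dotsc,k_{i-1}$. By \eqref{eq:transport},
\[y_2=\ell(S',f_i+1)=\ell(S',f_j+1)=\lambda_{y_2\dotsm y_k}(z).\]
Hence $\lambda_{y_1\dotsm y_k}(z)=\lambda_{y_1}(y_2)=y_1$, and the frozen word $\rho_z(y_1\dotsm y_k)$ begins with
$\rho_{y_2}(y_1)=y_2$. So $y_1\dotsm y_kz$ is equal in $M$ to the frozen word $y_1\rho_z(y_1\dotsm y_k)$ of length $k_i+1$.
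This contradicts the choice of \eqref{eq:fact}.
\end{proof}
\end{thm}

Put $N=|Y|!\,n!$ and let $E$ be the finite set of all $e\in Y^N$ such that $ee$ is frozen.

\begin{lem}\label{lem:thin}
If $\Gamma$ is thin then the following properties hold:
\begin{enumerate}
\item Each frozen word is a concatenation of at most $|Y|$ words $e^ku$, with $e\in E$, $k\ge0$ and $u$ of length at most
$N$ over $Y$.
\item If $e_1u_1e_2\dotsm u_{h-1}e_h$ is frozen, with $e_i\in E$, $u_i\in Y^*$ and $h>|Y|$, then $e_iu_i=u_ie_{i+1}$ for some $i$.
\item If $e\in E$, $m\in X^*$ and $\rho_e(m)=m$, then $\lambda_m(e)\in E$ and $r(m,e^k)=(\lambda_m(e)^k,m)$ for all $k$.
\item If $e\in E$ and $m\in X^l$, then $\rho_e$ fixes $\rho_e^l(m)$.
\end{enumerate}
\begin{proof}
Since $\Gamma$ is thin, each strongly connected component is a simple cycle or a vertex without a loop. A walk never
returns to a component it has left, and inside a cycle it has period $N$. This gives (1). In (2), two consecutive words
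$e_i,e_{i+1}$ lie in the same cycle. Then $e_iu_ie_{i+1}$ has period $N$, whence $e_iu_i=u_ie_{i+1}$.

Part (3) follows from \eqref{B2} and Lemma~\ref{lem:stable}.

For (4), note that $e$ runs around a cycle of length at most $|Y|$, so it is the $n!$-th power of a word. Thus $\rho_e$ is
idempotent on $X$. Let $l\ge1$ and write $\rho_e(m)=m'x$ with $x\in X$. Then $\rho_e(x)=x$, so $e'=\lambda_x(e)\in E$ and
$\rho_e^j(m'x)=\rho_{e'}^j(m')x$ for all $j$. Now use induction on $l$.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Gamma$ be thin. By Theorem~\ref{thm:normal} and Lemma~\ref{lem:thin}(1),
\begin{equation}\label{eq:height}
\parbox{0.85\textwidth}{every element of $M$ is a product of a bounded number of factors, each of which is a generator or
a power of an element of $E$.}
\end{equation}
So $M$ has polynomial growth.

Otherwise, let $c_1,c_2\in Y^*$ describe two different simple cycles starting at the same vertex. Then $u=c_1c_2$ and
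$v=c_2c_1$ are distinct words of equal length, and every non-empty word in $u$ and $v$ is frozen. If $w\in\{u,v\}^k$ then
$wu^k$ is frozen, so $r$ fixes $(w,u^k)$. Thus $w=\lambda_w(u^k)$, and by \eqref{B2} the word $w$ is determined by its
image in $M$. Hence $u$ and $v$ generate a free submonoid.
\end{proof}

\section{Prime images and polynomial identities}\label{sec:pi}

A ring is \emph{right strongly prime} \cite{HL} if every non-zero ideal contains a finite set with zero right annihilator.

\begin{thm}\label{thm:pi}
If $\Gamma$ is thin then every right strongly prime homomorphic image $A\ne0$ of $K[M]$ is a PI-algebra.
\begin{proof}
Let $C$ be the extended centroid of $A$ and let $B=AC$ be the central closure. We show that all $e\in E$ are algebraic
over $C$. Then $\dim_CB<\infty$ by \eqref{eq:height}, and the result follows.

For $h\ge1$ let $\mc T_h$ be the set of tuples $\tau=(e_1,u_1,\dotsc,u_{h-1},e_h)$, with $e_i\in E$ and $u_i\in Y^*$, such
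that $e_1u_1\dotsm u_{h-1}e_h$ is frozen. Let $t_1,\dotsc,t_h$ be central variables, and define a left $B$-linear map
\[\Phi_\tau\colon B[t_1,\dotsc,t_h]\to B,\qquad t_1^{k_1}\dotsm t_h^{k_h}\mapsto e_1^{k_1}u_1e_2^{k_2}\dotsm u_{h-1}e_h^{k_h}.\]
For $f\in C[t]$ put $D_h(f)=\prod_{i=1}^hf(t_i)\prod_{i=1}^{h-1}(t_i-t_{i+1})$. Consider the statement
\begin{enumerate}
\item[$(P_h)$] there exists $0\ne f\in C[t]$ such that $\Phi_\tau(D_h(f)\theta)=0$ for all $\tau\in\mc T_h$ and
$\theta\in C[t_1,\dotsc,t_h]$.
\end{enumerate}
It holds for $h>|Y|$ by Lemma~\ref{lem:thin}(2), and $(P_1)$ is what we want. So assume $(P_{h+1})$, with $h\ge1$, and let
us prove $(P_h)$. We may take $f$ monic with $f(0)=0$. Put $D=D_h(f)$ and $s=\deg f+1$. Below, $\theta$ ranges over
$C[t_1,\dotsc,t_h]$.

By Lemma~\ref{lem:thin}(1) there exists $L$ such that each frozen word of length greater than $L$ has a factor $g^s$ with
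$g\in E$. There is a non-zero polynomial $c=\sum_jc_jt_1^j\in A[t_1]$ such that
\begin{equation}\label{eq:c}
\sum_jc_j\,p\,e^j=0\quad\text{for all $e\in E$ and all $p\in Y^*$ of length at most $L$.}
\end{equation}
Indeed, this is a finite system, say of $l$ equations. Let $\gamma(k)$ be the dimension of the span in $A$ of the words of
length at most $k$. If the system had no non-zero solution $(c_0,\dotsc,c_l)$, then $(l+1)\gamma(k)\le l\gamma(k+k_0)$ for
some $k_0$ and all $k$. This contradicts Theorem~\ref{thm:B}.

\emph{Step 1. If $\tau\in\mc T_h$, $p\in Y^*$ and $pe_1$ is frozen, then $\Phi_\tau(cpD\theta)=0$ for all $\theta$.}

The elements $\beta\in B[t_1]$ with $\Phi_\tau(\beta D\theta)=0$ for all $\theta$ form a left ideal $\mc K$. We show that
$cp\in\mc K$ by induction on the length of $p$. If this length is at most $L$, then
$\Phi_\tau(cpD\theta)=\sum_jc_jpe_1^j\Phi_\tau(D\theta)=0$ by \eqref{eq:c}. Otherwise write $p=p'g^sp''$ with $g\in E$.
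Applying $(P_{h+1})$ to $(g,p'',e_1,u_1,\dotsc,e_h)\in\mc T_{h+1}$ we get $f(g)(g-t_1)p''\in\mc K$. By the choice of $f$,
\[g^s=f(g)(g-t_1)+\sum_{j=1}^{s-1}\alpha_jg^j\quad\text{with }\alpha_j\in C[t_1].\]
For $1\le j<s$ the word $p'g^jp''$ is shorter than $p$, and $p'g^jp''e_1$ is frozen. So $cp'g^jp''\in\mc K$, and hence
$cp\in\mc K$.

\emph{Step 2. Put $\pi=t_1\dotsm t_h$. If $m\in X^l$ then $\Phi_\tau(cm\pi^lD\theta)=0$ for all $\tau\in\mc T_h$ and all $\theta$.}

We move $m$ to the right across $e_1^{l+k_1}u_1\dotsm u_{h-1}e_h^{l+k_h}$. Put $p=\lambda_m(e_1^l)$ and
$m_1=\rho_{e_1}^l(m)$, and define recursively
\[e_i^*=\lambda_{m_i}(e_i),\qquad u_i^*=\lambda_{m_i}(u_ie_{i+1}^l),\qquad m_{i+1}=\rho_{e_{i+1}}^l(\rho_{u_i}(m_i)).\]
By Lemma~\ref{lem:thin}(3) and (4), we have $\rho_{e_i}(m_i)=m_i$, $e_i^*\in E$ and
\[m\,e_1^{l+k_1}u_1\dotsm u_{h-1}e_h^{l+k_h}=p\,(e_1^*)^{k_1}u_1^*\dotsm u_{h-1}^*(e_h^*)^{k_h}\,m_h\]
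in $M$, for all $k_i\ge0$. The word $pe_1^*u_1^*\dotsm e_h^*=\lambda_m(e_1^{l+1}u_1\dotsm e_h^{l+1})$ is frozen by
Lemma~\ref{lem:stable}. So $\tau^*=(e_1^*,u_1^*,\dotsc,e_h^*)\in\mc T_h$, and by Step~1,
\[\Phi_\tau(cm\pi^lD\theta)=\Phi_{\tau^*}(cpD\theta)\,m_h=0.\]

\emph{Step 3. Proof of $(P_h)$.}

Let $\mc N$ be the set of $\beta\in B[t_1]$ for which there exists $l$ with $\Phi_\tau(\beta\pi^lD\theta)=0$ for all
$\tau\in\mc T_h$ and all $\theta$. This is a left ideal, and it contains $cM$ by Step~2. Since $M$ spans $B[t_1]$ over
$C[t_1]$, the two-sided ideal generated by $c$ lies in $\mc N$. Write $c=\sum_ib_if_i(t_1)$, with $b_i\in A$ linearly
independent over $C$ and $0\ne f_i\in C[t]$. By \eqref{R4}, this two-sided ideal contains $bf_1(t_1)$ for some
$0\ne b\in A$. Hence $AbA\,f_1(t_1)\s\mc N$.

Choose a finite set $Z\s AbA$ with zero right annihilator in $A$. Its right annihilator in $B$ is zero too, because every
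non-zero element of $B$ has a non-zero right multiple in $A$. As $Z$ is finite, there is a single $l$ such that
\[Z\,\Phi_\tau(f_1(t_1)\pi^lD\theta)=0\quad\text{for all $\tau$ and $\theta$.}\]
So $\Phi_\tau(f_1(t_1)\pi^lD\theta)=0$, and $(P_h)$ holds with the polynomial $t^lf_1f$.
\end{proof}
\end{thm}

\section{Left Noetherian algebras}\label{sec:noeth}

As a right $R$-module, $R_+$ is generated by $X$ subject to the relations $x\cdot y=\lambda_x(y)\cdot\rho_y(x)$. So the
families satisfying \eqref{eq:cocycle} correspond to the homomorphisms $R_+\to W$. Condition (b) says that each of these
has the form $a\mapsto wa$, that is, $\Ext^1_R(K,W)=0$.

\begin{lem}\label{lem:ext}
Let $\ov R$ be a left Noetherian graded image of $R$. Let $W$ be a finite dimensional right $\ov R$-module in which no
non-zero element is annihilated by $X$. Then $\Ext^i_{\ov R}(K,W)=0$ for all $i$.
\begin{proof}
The dual left module $V=W^*$ satisfies $\sum_{x\in X}xV=V$. Hence the graded module $\widetilde V=\bigoplus_{j\ge0}Vt^j$,
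with $x\cdot vt^j=(xv)t^{j+1}$, is finitely generated. Let $F_\bullet$ be the minimal graded free resolution of the right
module $K$. By \eqref{R2}, each $F_i$ has finite rank and $\Tor_i(K,\widetilde V)$ is finite dimensional. Fix $i$. For large
$j$, setting $t=1$ identifies the degree $j$ part of $F_\bullet\otimes\widetilde V$ with $F_\bullet\otimes V$ in positions
$i-1,i,i+1$. Therefore $\Tor_i(K,V)=0$, and $\Ext^i(K,W)$ is the dual of this space.
\end{proof}
\end{lem}

The lemma applies to every finite dimensional simple module $W$ with $WX\ne0$, because the elements annihilated by $X$
form a submodule.

\begin{lem}\label{lem:quot}
Let $\ov R$ be a left Noetherian PI graded image of $R$, and let $U$ be an infinite dimensional finitely generated graded
right $\ov R$-module. Then $U$ has a finite dimensional simple quotient $W$ with $WX\ne0$.
\begin{proof}
Choose a graded ideal $P$ maximal with $\dim U/UP=\infty$. Let $I$ and $J=\sum_{i=1}^k\ov Rb_i$ be graded ideals strictly
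containing $P$. Then $UJ/UIJ$ is an image of $(U/UI)^k$. So $U/UIJ$ is finite dimensional and $IJ\not\s P$. Thus $P$ is
prime. Clearly $\ov R/P\ne K$, so \eqref{R3} gives a non-zero homogeneous central $z\in\ov R/P$ of positive degree.

Put $U'=U/UP$. By maximality of $P$, the space $U'/U'z$ is finite dimensional. Hence $U'$ is a finitely generated
$K[z]$-module of infinite dimension, and $U'/U'(z-1)$ is non-zero and finite dimensional. On a simple quotient $W$ of this
module $z$ acts as the identity, so $WX\ne0$.
\end{proof}
\end{lem}

\begin{prop}\label{prop:fg}
Assume condition \textup{(b)} of Theorem~\ref{thm:A}. If $J\s R_+$ is a graded ideal such that $\ov R=R/J$ is left
Noetherian and PI, then $J$ is finitely generated as a left ideal.
\begin{proof}
We must show that $U=J/R_+J$ is finite dimensional. By \eqref{R2}, $U$ is a finitely generated right $\ov R$-module.
If its dimension is infinite, let $\varphi\colon U\to W$ be a surjection as in Lemma~\ref{lem:quot}. Consider the exact
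sequence of right $\ov R$-modules
\[0\to U\to R_+/R_+J\to R_+/J\to0.\]
By Lemma~\ref{lem:ext}, $\Ext^1_{\ov R}(R_+/J,W)=\Ext^2_{\ov R}(K,W)=0$. So $\varphi$ extends to $R_+/R_+J$. This gives an
$R$-homomorphism $R_+\to W$ that is non-zero on $J$. By (b) it has the form $a\mapsto wa$. But $WJ=0$, a contradiction.
\end{proof}
\end{prop}

We also use the following observation.
\begin{equation}\label{eq:product}
\parbox{0.85\textwidth}{If $R/I$ and $R/J$ are left Noetherian and $J$ is finitely generated as a left ideal, then $R/IJ$
is left Noetherian. If $R/I$ and $R/J$ are PI, then so is $R/IJ$.}
\end{equation}
The first statement holds because $J/IJ$ is a finitely generated left $R/I$-module. For the second, multiply two identities.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $R$ is left Noetherian, then (a) follows from \eqref{R2} and Theorem~\ref{thm:B}, and (b) follows from Lemma~\ref{lem:ext}.

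Conversely, assume (a) and (b). Let $\mc S$ be the set of graded ideals $J\s R_+$ such that $R/J$ is not a left Noetherian
PI-algebra, and suppose that $\mc S$ is non-empty. The union of a chain in $\mc S$ lies in $\mc S$. Indeed, otherwise it
is finitely generated by \eqref{R2}, and then it equals a member of the chain. So $\mc S$ has a maximal element $P$.
By Proposition~\ref{prop:fg}, every graded ideal strictly containing $P$ is finitely generated as a left ideal. Then
\eqref{eq:product} shows that $P$ is prime.

We claim that $A=R/P$ is right strongly prime. Let $I\ne0$ be an ideal of $A$. The top homogeneous components of its
elements span a non-zero graded ideal $I'$. As a left ideal, $I'$ is generated by the top components of finitely many
$a_1,\dotsc,a_k\in I$. If $b\ne0$ and $a_ib=0$ for all $i$, then $I'$ annihilates the top component of $b$. This is
impossible in a prime ring, which proves the claim.

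By Theorem~\ref{thm:pi}, $A$ is PI. Since $A\ne K$, it has a non-zero homogeneous central element $z$ of positive degree,
by \eqref{R3}. The algebra $A/zA$ is left Noetherian by maximality of $P$. By \eqref{R1} so is $A$, which contradicts
$P\in\mc S$.

Hence $R$ is left Noetherian and PI. It is representable by \eqref{R5}, and it has finite Gelfand--Kirillov dimension by
Theorem~\ref{thm:B}.
\end{proof}

\begin{rem}
Condition (a) does not imply (b), by Example~\ref{ex:four}. We do not know whether (b) implies (a).
\end{rem}

\section{Decidability and the role of the field}\label{sec:field}

Call a sequence $G_1,\dotsc,G_s$ of finite sets of homogeneous elements of $R_+$ \emph{admissible} if, for every $i$, we
have $G_iX\s RG_i$ and one of the following holds:
\begin{enumerate}[label=(C\arabic*)]
\item $G_i=X$.
\item $G_jG_k\s RG_i$ for some $j,k<i$.
\item For some $j<i$ and some homogeneous $z\in R_+$ we have $G_j\s RG_i+Rz$, and $zx-xz\in RG_i$ for all $x\in X$.
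\end{enumerate}
A \emph{certificate} over $K$ is an admissible sequence whose last term is empty.

\begin{lem}\label{lem:cert}
$K[M]$ is left Noetherian if and only if there is a certificate over $K$.
\begin{proof}
In an admissible sequence each $RG_i$ is a two-sided ideal, and $RG_j\cdot RG_k=RG_jG_k$. By \eqref{eq:product},
\eqref{R1} and induction, each $R/RG_i$ is left Noetherian.

Conversely, let $R$ be left Noetherian. It is PI by Theorem~\ref{thm:A}. We show by Noetherian induction that each graded
ideal $I\s R_+$ equals $RG_s$ for some admissible sequence. If $I=R_+$, use (C1). If $I$ is not prime, it contains a
product of two strictly larger proper graded ideals. Concatenate their sequences and use (C2). If $I\ne R_+$ is prime,
use \eqref{R3} and (C3).
\end{proof}
\end{lem}

\begin{ex}\label{ex:char}
Let $k\ge1$ and let $T=(\mb Z/(k+1))^2\cup\{\theta\}$ be the Rees matrix semigroup with zero $\theta$ in which
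$(i,j)(i',j')$ is $(i,j')$ if $j\ne i'$, and is $\theta$ otherwise. Put $\varepsilon(i,j)=(i,i+1)$ and
$\varepsilon(\theta)=\theta$. Then $\varepsilon(x)x=x$. On $X=T$ define
\[r(x,y)=(\varepsilon(xy),xy),\]
with products taken in $T$. Both $r_1r_2r_1$ and $r_2r_1r_2$ send $(x,y,z)$ to $(\varepsilon(p),\varepsilon(p),p)$, where
$p=xyz$. So $r$ is a solution.

By induction, a word of length $l\ge1$ with product $p$ in $T$ is equal in $M$ to the word $\varepsilon(p)^{l-1}p$.
Since $T^2=T$, it follows that $K[M]\cong K+tK[T][t]$, with $t$ a central variable. The algebra $K[T]$ is the direct
product of $K$ and the algebra of $(k+1)\times(k+1)$ matrices with multiplication $a*b=aQb$. Here $Q$ has zeros on the
diagonal and ones elsewhere, so $\det Q=\pm k$.

If $k\ne0$ in $K$, then $K[T]$ has an identity $e$. So $K[M]$ is a finite module over the central subalgebra $K[et]$, and
it is Noetherian. If $k=0$ in $K$, choose a matrix $b\ne0$ with $Qb=0$. Every subspace of the span of $bt,bt^2,\dotsc$ is
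then a left ideal. Thus $K[M]$ fails to be left Noetherian exactly when the characteristic is a prime divisor of $k$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $K_0$ be the prime field of $K$. If $K[M]$ is left Noetherian then so is $K_0[M]$, by faithful flatness. The converse
holds because a certificate over $K_0$ is a certificate over $K$.

Let $I$ be a graded left ideal of $\mb Q[M]$. The image of $I\cap\mb Z[M]$ in $\mb F_p[M]$ is a graded left ideal with the
same dimension as $I$ in each degree. So strictly ascending chains give strictly ascending chains. Hence, if $\mb Q[M]$
is not left Noetherian, no $\mb F_p[M]$ is. If $\mb Q[M]$ is left Noetherian, take a certificate. Together with the
equalities that witness its inclusions, it involves finitely many rational numbers. It therefore reduces to a certificate
modulo each prime that divides none of their denominators.

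For a given prime field $K_0$ we decide as follows. If $\Gamma$ is not thin, the answer is negative. Otherwise we run two
searches in parallel. The first looks for a certificate; a candidate is checked by linear algebra in finitely many
homogeneous components of $K_0[M]$. The second looks for matrices over $K_0$ that define a right module $W$ in which no
non-zero element is annihilated by $X$, and for which \eqref{eq:cocycle} has a solution not of the form $(wx)_{x\in X}$.
By Lemma~\ref{lem:cert}, the first search succeeds exactly when $K_0[M]$ is left Noetherian. By Lemma~\ref{lem:ext} and
Theorem~\ref{thm:A}, the second succeeds exactly when it is not.

To compute the set of characteristics, run this procedure for $\mb Q$. If it yields a certificate, run it again for the
finitely many primes dividing the denominators. The last assertion follows from Example~\ref{ex:char}.
\end{proof}

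\section{Left non-degenerate solutions}\label{sec:lnd}

We begin with the example announced in Theorem~\ref{thm:D}.

\begin{ex}\label{ex:four}
Let $X=\{0,1\}^2$. On $\{0,1\}$ write $+$ for addition modulo $2$ and $\vee$ for the maximum. Define
\[r((g,\alpha),(h,\beta))=((g+h,\beta),\,(0,\alpha\vee\beta\vee h)).\]
Since $(h+k)\vee k=h\vee k$, both $r_1r_2r_1$ and $r_2r_1r_2$ send $((g,\alpha),(h,\beta),(k,\gamma))$ to
\[((g+h+k,\gamma),\,(0,\beta\vee\gamma\vee k),\,(0,\alpha\vee\beta\vee\gamma\vee h\vee k)).\]
So $r$ is a solution, and it is clearly left non-degenerate.

Put $x=(1,0)$ and $y=(0,0)$, and call the other two letters marked. The map $r$ fixes $(x,y)$ and $(y,y)$. It sends every
other pair, including $(x,x)$ and $(y,x)$, to a pair whose second letter is marked. Hence sending the marked letters to
zero defines a surjection
\[K[M]\to K\free{x,y}/(x^2,yx).\]
In the algebra on the right the elements $xy^k$, for $k\ge0$, are linearly independent and are annihilated on the left by
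$x$ and $y$. They span a left ideal that is not finitely generated. So $K[M]$ is not left Noetherian, for any field $K$.
In terms of Theorem~\ref{thm:D}, the set $\{x\}$ is closed, while $q(x)=y=q(y)$.
\end{ex}

\begin{rem}
The example contradicts \cite[Corollary~3.2]{CJKV}. That result rests on \cite[Proposition~3.1(3)]{CJKV}, in whose proof
the product $(a,\lambda_a)\circ(b,\id)$ is evaluated as $(a+b,\lambda_a)$. Its value is $(a+\lambda_a(b),\lambda_a)$.
The remaining ideas of \cite[Section~3]{CJKV}, notably the integer $v$ and the monoid $T$ below, are used in our proof.
The non-empty closed sets are the complements of the members of the family $\mc Z_0$ of \cite{CJKV}.
\end{rem}

Let $(X,r)$ be left non-degenerate, and write $\circ$ for the product of $M$. By \cite{CJV} and
\cite[Proposition~2.11]{CJVV}, $M$ has a second monoid operation $+$, with the same identity and length function, and
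\[(M,+)=\free{X\mid x+y=y+\sigma_y(x)\text{ for }x,y\in X}.\]
There are length preserving automorphisms $\lambda_a$ and endomorphisms $\sigma_a$ of $(M,+)$, extending the given maps on
$X$, such that
\[a\circ b=a+\lambda_a(b),\qquad\lambda_{a\circ b}=\lambda_a\lambda_b,\qquad a+b=b+\sigma_b(a).\]
Moreover, $(a,b)\mapsto(b,\sigma_b(a))$ is a solution on $M$. Left divisibility is the same for $\circ$ and $+$.

From $kx=x\circ(k-1)q(x)$ we get $(k+l)x=kx\circ lq^k(x)$ for $x\in X$. Choose $k\ge1$ with $q^{2k}=q^k$, and let $v$ be $k$
times the exponent of the permutation group generated by the $\lambda_x$. Then $q^v(X)$ is the set of periodic points of $q$, and
\begin{equation}\label{eq:v}
\lambda_{vz}=\id\text{ for periodic }z,\qquad\lambda_{jvx}=\lambda_{vx}\text{ for all }x\in X\text{ and }j\ge1.
\end{equation}
Finally, if $x$ occurs $l$ times in an additive word for $a$, then moving these occurrences to the left, starting with the
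first, gives $a=lx+b$ for some $b$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The implication $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. Let $Z$ be closed and $x\in Z$. In a defining relation of $(M,+)$, one side has both letters in $Z$ if
and only if the other side does. So the additive submonoid $\free Z$ contains all summands of its elements.

By (2) there are $j>i\ge1$ and $c\in M$ with $jvx=c\circ ivx$. Then $c\in\free Z$ has positive length, and $\lambda_c=\id$
by \eqref{eq:v}. So every multiple $a$ of $c$ lies in $\free Z$ and has $\lambda_a=\id$. For a large multiple $a$ there
are $y,y'\in X$ and $b\in M$ with
\[a=2vy+b=b+2v\sigma_b(y)=b\circ2vy'=b'\circ vz,\]
where $b'=b\circ vy'$ and $z=q^v(y')$. The point $z$ is periodic, so $\lambda_{b'}=\id$ by \eqref{eq:v}. Hence $a=b'+vz$,
and $z\in Z$.

$(3)\Rightarrow(1)$. Fix $x\in X$, and let $H$ be the set of left divisors of multiples of $x$. The identities
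\[a+b+c=b+\sigma_b(a)+c\quad\text{and}\quad a+a'+b+b'=a+b+\sigma_b(a')+b'\]
show that $H$ contains all summands of its elements and is closed under $+$. Since $y+z=z+\sigma_z(y)$, the set $H\cap X$
is closed. By (3) it contains a periodic point $z$, and then $vz\in H$.

Let $U=\{vy:y\in X,\ \lambda_{vy}=\id\}$, and let $T$ be the submonoid of $(M,\circ)$ generated by $U$. We have shown that
some multiple of each $x\in X$ is left divisible by an element of $U$. Hence so is every sufficiently long element of $M$.
By induction on length, $K[M]$ is a finitely generated left $K[T]$-module.

For $a,b\in U$ we have $a\circ b=a+b=b\circ\sigma_b(a)$. Thus $\lambda_{\sigma_b(a)}=\id$ and $\sigma_b(a)\in U$. So $T$ is
an image of the structure monoid of the finite solution $(a,b)\mapsto(b,\sigma_b(a))$ on $U$. The structure algebra of this
solution is left Noetherian by \cite[Theorem~5.3]{CJVV}, and (1) follows.

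The last fact also follows quickly from Theorem~\ref{thm:A}. The only edges of the graph of this solution are loops.
Let $W$ be finite dimensional and simple, and let $b$ be a generator with $Wb\ne0$. Since $ab=b\sigma_b(a)$, the kernel
of $b$ is a submodule, so $b$ acts bijectively. Subtracting a family $(wa)_a$ from a solution of \eqref{eq:cocycle}, we may
assume $w_b=0$. Then $w_ab=w_b\sigma_b(a)=0$, so all $w_a$ vanish.
\end{proof}

Condition (3) is trivially true if $q$ is bijective. It also holds if $r^2=r$, because then $\sigma_y(x)=y$ and $X$ is the
only non-empty closed set. So Theorem~\ref{thm:D} contains the left Noetherian results of \cite{CJVV,Idem} quoted in the
introduction.

\section{Bijective solutions}\label{sec:bij}

The next proof uses Shannon entropy $H$, in the manner of the entropy criterion for random walks \cite{KV}. It was suggested
by the work of Gohm and K\"ostler \cite{GK} and of Conti and Lechner \cite{CL} on endomorphisms defined by braid group actions.
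Let $M_k$ be the set of elements of length $k$ in $M$.

\begin{prop}\label{prop:entropy}
If $r$ is bijective and some $\lambda_x$ is not, then there exists $\kappa>1$ such that $|M_k|\ge\kappa^k$ for all $k$.
\begin{proof}
By \eqref{B2}, each $\lambda_u$ extends to right infinite words. Let $\xi\in X$ and $b\in X^{\mb N}$ be independent and
uniformly distributed. Write $b=b'b''$ with $|b'|=l$, and put $(c,\xi')=r(\xi,b')$. Since $r$ is bijective, $c$, $\xi'$ and
$b''$ are independent and uniform. Moreover, $\lambda_\xi(b)=c\,\lambda_{\xi'}(b'')$. In particular $\lambda_\xi(b)$ is
uniform. With $h=H(\xi\mid\lambda_\xi(b))$ we get
\[H(\xi,b'\mid\lambda_\xi(b))=H(c,\xi'\mid c,\lambda_{\xi'}(b''))=H(\xi'\mid\lambda_{\xi'}(b''))=h.\]
So $H(b'\mid\xi,\lambda_\xi(b))=0$ for every $l$. In other words, $b$ is almost surely a function of $\xi$ and $\lambda_\xi(b)$.
Also $h<\log n$. Indeed, otherwise the first letter of $\lambda_\xi(b)$ would be uniform and independent of $\xi$, and every
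$\lambda_x$ would be surjective.

Now let $a=\xi_1\dotsm\xi_k\in X^k$ be uniform and independent of $b$. Put $b_i=\lambda_{\xi_{i+1}\dotsm\xi_k}(b)$ for
$0\le i\le k$. Then $b_i$ is uniform and independent of $\xi_i$, and $b_{i-1}=\lambda_{\xi_i}(b_i)$. By the above, $b_0$ and
$\xi_1,\dotsc,\xi_{i-1}$ almost surely determine $b_{i-1}$. Therefore
\[H(a\mid b_0)=\sum_{i=1}^kH(\xi_i\mid\xi_1,\dotsc,\xi_{i-1},b_0)\le\sum_{i=1}^kH(\xi_i\mid b_{i-1})=kh.\]
On the other hand, by \eqref{B2}, $b_0$ is determined by $b$ and the image $\ov a$ of $a$ in $M_k$. So
\[H(a\mid b_0)\ge H(a\mid\ov a,b)=H(a\mid\ov a)\ge k\log n-\log|M_k|.\]
Hence $\log|M_k|\ge k(\log n-h)$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Condition (5) implies (1), (2) and (3) by \cite{JKV}. Conditions (1) and (2) each imply (4), by \eqref{R2} and its right-hand
version. Clearly (3) implies (4). If (4) holds, then $M$ has polynomial growth by Theorem~\ref{thm:B}. Applying
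Proposition~\ref{prop:entropy} to $r$ and to its conjugate by the flip, we obtain (5).
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A. Z. Anan'in, \emph{An intriguing story about representable algebras}, Ring Theory 1989, Israel Math. Conf. Proc. 1 (1989), 31--38.

\bibitem{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem{Ba} R. J. Baxter, \emph{Partition function of the eight-vertex lattice model}, Ann. Physics 70 (1972), 193--228.

\bibitem{BMM} K. I. Beidar, W. S. Martindale III and A. V. Mikhalev, \emph{Rings with generalized identities}, Marcel Dekker, 1996.

\bibitem{CJV} F. Ced\'o, E. Jespers and C. Verwimp, \emph{Structure monoids of set-theoretic solutions of the Yang--Baxter equation}, Publ. Mat. 65 (2021), 499--528.

\bibitem{CG} F. Chouraqui and E. Godelle, \emph{Finite quotients of groups of I-type}, Adv. Math. 258 (2014), 46--68.

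\bibitem{CJKV} I. Colazzo, E. Jespers, {\L}. Kubat and A. Van Antwerpen, \emph{Structure algebras of finite set-theoretic solutions of the Yang--Baxter equation}, arXiv:2305.06023.

\bibitem{Idem} I. Colazzo, E. Jespers, {\L}. Kubat, A. Van Antwerpen and C. Verwimp, \emph{Finite idempotent set-theoretic solutions of the Yang--Baxter equation}, Int. Math. Res. Not. (2024), no.~7, 5458--5489.

\bibitem{CJVV} I. Colazzo, E. Jespers, A. Van Antwerpen and C. Verwimp, \emph{Left non-degenerate set-theoretic solutions of the Yang--Baxter equation and semitrusses}, J. Algebra 610 (2022), 409--462.

\bibitem{CL} R. Conti and G. Lechner, \emph{Yang--Baxter endomorphisms}, arXiv:1909.04127.

\bibitem{Dr} V. G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, Lecture Notes in Math. 1510, Springer, 1992, 1--8.

\bibitem{GIM08} T. Gateva-Ivanova and S. Majid, \emph{Matched pairs approach to set theoretic solutions of the Yang--Baxter equation}, J. Algebra 319 (2008), 1462--1529.

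\bibitem{GIM24} T. Gateva-Ivanova and S. Majid, \emph{Quadratic algebras and idempotent braided sets}, arXiv:2409.02939.

\bibitem{GVdB} T. Gateva-Ivanova and M. Van den Bergh, \emph{Semigroups of I-type}, J. Algebra 206 (1998), 97--112.

\bibitem{GK} R. Gohm and C. K\"ostler, \emph{Noncommutative independence from the braid group $\mb B_\infty$}, Comm. Math. Phys. 289 (2009), 435--482.

\bibitem{HL} D. Handelman and J. Lawrence, \emph{Strongly prime rings}, Trans. Amer. Math. Soc. 211 (1975), 209--223.

\bibitem{JKV} E. Jespers, {\L}. Kubat and A. Van Antwerpen, \emph{The structure monoid and algebra of a non-degenerate set-theoretic solution of the Yang--Baxter equation}, Trans. Amer. Math. Soc. 372 (2019), 7191--7223; corrigendum and addendum, 373 (2020), 4517--4521.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983), 457--490.

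\bibitem{KT} C. Kassel and V. Turaev, \emph{Braid groups}, Graduate Texts in Math. 247, Springer, 2008.

\bibitem{Le} V. Lebed, \emph{Cohomology of idempotent braidings with applications to factorizable monoids}, Internat. J. Algebra Comput. 27 (2017), 421--454.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Math. 30, Amer. Math. Soc., 2001.

\bibitem{SZ} D. R. Stephenson and J. J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. 125 (1997), 1593--1605.

\bibitem{Uf} V. A. Ufnarovskii, \emph{A growth criterion for graphs and algebras defined by words}, Math. Notes 31 (1982), 238--241.

\bibitem{Ya} C. N. Yang, \emph{Some exact results for the many-body problem in one dimension with repulsive delta-function interaction}, Phys. Rev. Lett. 19 (1967), 1312--1315.

\end{thebibliography}
\end{document}
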